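\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F(u)}
\newcommand{\FD}{\mathcal F_{\partial D}(u)}
\newcommand{\RD}{\mathcal R_{\partial D}(u)}
\newcommand{\SD}{\mathcal S_{\partial D}(u)}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnu}{\bm\nu}
\newcommand{\e}{\bm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

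\begin{document}

\title[Optimal partitions in $C^1$ and Dini domains]{Spectral optimal partitions up to the boundary:\\ $C^1$ domains and the sharp Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the boundary behavior of partitions of a domain $D\subset\R^d$ that minimize the sum of the first Dirichlet eigenvalues. Ognibene and Velichkov proved a Taylor expansion at boundary points and the $C^1$ regularity of the free interface up to its regular contact points, under an assumption on $\partial D$ much stronger than the Dini condition. We prove both results in every $C^{1,\mathrm{Dini}}$ domain, with no loss of H\"older exponent. For every modulus that is not Dini we show that the first result fails, and that the second fails if $d\ge3$. In an arbitrary $C^1$ domain we classify the boundary points, prove clean-up and orthogonality at regular points, and show that the whole contact set has Minkowski dimension at most $d-2$. In the plane, the interface is a finite union of $C^1$ arcs meeting at equal angles as soon as $\partial D$ is $C^1$.
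\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and state of the art}

Let $d\ge2$, $N\ge2$, and let $D\subset\R^d$ be bounded, open and connected. The spectral optimal partition problem asks for $N$ disjoint open subsets of $D$ whose first Dirichlet eigenvalues have the least possible sum. Our subject is the way in which the interface between these sets reaches $\partial D$. This section fixes the setting and recalls earlier work. The new results are in Section~\ref{s:main}.

\subsection*{Existence of optimal partitions}
Quasi-open solutions were found in \cite{BBH}. Open solutions were obtained in \cite{CTVF,CL07} from the equivalent problem
\begin{equation}\label{e:min}
\min\Big\{\sum_{i=1}^N\frac{\int_D|\nabla u_i|^2}{\int_Du_i^2}\ :\ u_i\in H^1_0(D)\setminus\{0\},\ u_i\ge0,\ u_iu_j=0\text{ for }i\ne j\Big\}.
\end{equation}
Throughout, $u=(u_1,\dots,u_N)$ is a minimizer of \eqref{e:min} with $\int u_i^2=1$, extended by zero outside $D$. We put $\Omega_i=\{u_i>0\}$, $\lambda_i=\int|\nabla u_i|^2$ and $\Lambda=\max_i\lambda_i$.

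\begin{theorem}[\cite{CTVF,CL07}]\label{t:ineq}
The map $u$ is locally Lipschitz in $D$, and in the sense of distributions in $D$
\begin{equation}\label{e:ineq}
-\Delta u_i\le\lambda_iu_i,\qquad-\Delta\Big(u_i-\sum_{j\ne i}u_j\Big)\ge\lambda_iu_i-\sum_{j\ne i}\lambda_ju_j .
\end{equation}
\end{theorem}

\subsection*{Interior regularity of the free interfaces}
The free interface is $\F=\bigcup_i\partial\Omega_i\cap D$.

\begin{theorem}[\cite{CTVI,CL07,HHT,TT}]\label{t:int}
The zero set of $u$ in $D$ has empty interior and equals $\F$. Outside a closed set of dimension at most $d-2$, it is a $C^1$ hypersurface separating two different sets $\Omega_i$. If $d=2$, then near each of its points $\F$ consists of $m\ge2$ arcs of class $C^1$ leaving that point at equal angles, and adjacent sectors belong to different sets $\Omega_i$.
\end{theorem}

\subsection*{Regularity up to the fixed boundary}
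The contact set $\FD=\overline{\F}\cap\partial D$ was first studied by Ognibene and Velichkov \cite{OV1}; see also their survey \cite{OV3}. They proved a Taylor expansion of $u$ at boundary points. Near points where $u$ vanishes to second order, they showed that only two components are present and that the interface is $C^1$ and orthogonal to $\partial D$. They also described the interface completely for $d=2$. Their proof combines an Almgren formula, based on the change of variables of \cite{AE}, with an epiperimetric inequality. It requires, for the modulus of continuity $\sigma$ of the normal to $\partial D$, a function $\sigma_0$ with
\[
\int_0\frac{\sigma_0(r)}r\,dr<\infty,\qquad\int_0\frac1{r\sigma_0(r)}\int_0^r\frac{\sigma(t)}t\,dt\,dr<\infty .
\]
For $\sigma(r)=|\log r|^{-a}$ this means $a>3$, whereas the Dini condition is $a>1$. In $C^{1,\alpha}$ domains they obtain a $C^{1,\alpha'}$ contact set for some $\alpha'<\alpha$.

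More is known for linear equations. The regularity of quotients of solutions is studied in \cite{DS} for H\"older boundaries and in \cite{JV,DJV} for Dini-type boundaries. Now let $h$ be harmonic in a $C^1$ domain and vanish on a boundary portion, and consider the boundary points near which $h$ changes sign. Following \cite{Tol,LMNN}, Gallegos \cite{Gal} bounded the Minkowski dimension of this set by $d-1-c_d$. Recently Jeznach and Tolsa \cite{JT} proved that its Hausdorff dimension is at most $d-2$. They obtained the same bound for the Minkowski dimension of the subset where $h$ vanishes to infinite order.

\section{Main results}\label{s:main}

From now on \emph{$D$ is of class $C^1$}, with outer unit normal $\nnu$. A \emph{modulus} is a continuous, concave, increasing function $\sigma$ on $[0,\infty)$ with $\sigma(0)=0$. It is \emph{Dini} if $\int_0^1\sigma(t)\,dt/t<\infty$. We say that $D$ is $C^{1,\sigma}$ if $|\nnu(x)-\nnu(y)|\le C\sigma(|x-y|)$ on $\partial D$. Every $C^1$ domain is $C^{1,\sigma}$ for some modulus $\sigma$. We set
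\[
t_x(y)=-(y-x)\cdot\nnu(x),\qquad M(x,r)=\sup_{B_r(x)}|u|,
\]
\[
\omega_j=\{x\in\partial D:\ D\cap B_r(x)\subset\Omega_j\text{ for some }r>0\}.
\]
The sets $\omega_j$ are disjoint and relatively open, and their union is $\partial D\setminus\FD$.

\begin{theorem}[Order of vanishing]\label{t:order}
Each $x_0\in\partial D$ satisfies exactly one of the following as $r\to0$.
\begin{enumerate}
\item[1)] $x_0\in\omega_j$ for some $j$, and $M(x_0,r)=r^{1+o(1)}$.
\item[2)] $x_0\in\FD$ and $M(x_0,r)=r^{2+o(1)}$.
\item[3)] $x_0\in\FD$ and $M(x_0,r)=O(r^\gamma)$ for every $\gamma<5/2$.
\end{enumerate}
\end{theorem}

\begin{definition}
The \emph{regular part} $\RD$ of $\FD$ consists of the points in case 2). The \emph{singular part} $\SD$ consists of those in case 3).
\end{definition}

By the next theorem, this agrees with the definition in \cite{OV1} when the latter applies. For $\beta\in(0,1)$ put
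\[
\Theta(r)=\int_0^r\frac{\sigma(t)}t\,dt+r^\beta\int_r^1\frac{\sigma(t)}{t^{1+\beta}}\,dt .
\]

\begin{theorem}[Taylor expansion]\label{t:taylor}
Let $D$ be $C^{1,\sigma}$ with $\sigma$ Dini, and fix $\beta\in(0,1)$. Let $x_0\in\partial D$ and write $r=|x-x_0|$ for $x\in D$.
\begin{enumerate}
\item[1)] If $x_0\in\omega_j$, then $u_j(x)=a\,t_{x_0}^+(x)+O(r\Theta(r))$ for some $a>0$.
\item[2)] If $x_0\in\RD$, there are $j\ne k$, $a>0$ and a unit vector $\e\perp\nnu(x_0)$ such that
\begin{align*}
u_j(x)&=a\,((x-x_0)\cdot\e)^+\,t^+_{x_0}(x)+O(r^2\Theta(r)),\\
u_k(x)&=a\,((x-x_0)\cdot\e)^-\,t^+_{x_0}(x)+O(r^2\Theta(r)).
\end{align*}
\item[3)] If $x_0\in\SD$, then $u(x)=o(r^2)$, and at least two of the sets $\Omega_i$ meet every neighborhood of $x_0$.
\end{enumerate}
In cases 1) and 2) the remaining components vanish near $x_0$.
\end{theorem}

\begin{theorem}[Regularity up to the boundary]\label{t:dini}
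Under the same assumptions, near each point of $\RD$ the set $\overline\F$ is a $(d-1)$-dimensional $C^1$ manifold with boundary. Its boundary is $\RD$, a $(d-2)$-dimensional $C^1$ manifold. Its unit normal has modulus of continuity $C\Theta$ and is orthogonal to $\nnu$ along $\RD$.
\end{theorem}

\begin{remark}
If $\sigma(r)=r^\alpha$ with $\alpha<1$, the choice $\beta>\alpha$ gives $\Theta(r)\le Cr^\alpha$, so the interface is $C^{1,\alpha}$. If $\sigma(r)=|\log r|^{-a}$ near $0$ with $a>1$, then $\Theta(r)\le C|\log r|^{1-a}$.
\end{remark}

The Dini condition cannot be replaced by any weaker modulus.

\begin{theorem}[Sharpness]\label{t:sharp}
Let $\sigma$ be a modulus that is not Dini, $d\ge2$ and $N=2$. There is a $C^{1,\sigma}$ domain in which every minimizer has the following properties.
\begin{enumerate}
\item[(i)] At some point of $\omega_1\cup\omega_2$ the normal derivative of $u$ does not exist. In particular, none of the expansions in Theorem~\ref{t:taylor} holds there, even with remainder $o(r)$.
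\item[(ii)] If $d\ge3$, the set $\FD$ has no tangent plane at some point of $\RD$.
\end{enumerate}
\end{theorem}

The remaining theorems need no condition on $\sigma$. The first describes what survives at regular points.

\begin{theorem}[Clean-up and orthogonality]\label{t:C1}
The set $\SD$ is closed. For every $x_0\in\RD$ there are $j\ne k$ and $\rho>0$ such that the following hold in $B_\rho(x_0)$.
\begin{enumerate}
\item[(i)] $u_i\equiv0$ for $i\ne j,k$, and $\FD=\RD=\overline{\omega_j}\cap\overline{\omega_k}$.
\item[(ii)] $\F$ is a $C^1$ hypersurface, and its unit normal $\e_x$ satisfies $\e_x\cdot\nnu(x_0)\to0$ as $x\to x_0$.
\item[(iii)] For $x\in\FD$ and $s>0$ there is a $(d-2)$-plane $L\ni x$ such that the Hausdorff distance between $\FD\cap B_s(x)$ and $L\cap B_s(x)$ is $o(s)$ as $s\to0$, uniformly in $x$.
\end{enumerate}
\end{theorem}

By (iii) and Reifenberg's theorem \cite{Rei}, $\RD$ is a topological manifold of dimension $d-2$. The next result concerns all of $\FD$, including the singular points.

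\begin{theorem}[Size of the contact set]\label{t:dim}
The upper Minkowski dimension of $\FD$ is at most $d-2$.
\end{theorem}

This bound is attained whenever $\RD\ne\emptyset$. In the plane we get a complete description.

\begin{theorem}\label{t:2D}
Let $d=2$. Then $\FD$ is finite, and $\overline\F$ is a finite union of $C^1$ arcs that meet only at their endpoints. They form equal angles at interior vertices, and they divide the tangent half-plane into equal sectors at each point of $\FD$.
\end{theorem}

\subsection*{Further remarks}
The proof of Theorem~\ref{t:dim} is local. It applies without change to the pair $(h^+,h^-)$, with $\lambda_i=0$, where $h$ is a harmonic function vanishing on a boundary portion. There it upgrades the Hausdorff bound of \cite{JT} for the sign-changing set to a Minkowski bound on compact subsets. We do not decide whether $\mathcal H^{d-2}(\FD)$ is finite, we do not reach the endpoint $\gamma=5/2$ in Theorem~\ref{t:order}, and we do not study the fine structure of $\SD$.

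\section{Sketch of the proof}

In a $C^1$ domain neither the Hopf lemma nor a Lipschitz bound up to the boundary is available, and we have no uniform bound on the frequency. We therefore compare $u$ with $\ell\phi$, where $\phi$ is the Green function and $\ell$ is affine, an idea taken from \cite{DS}. The error is measured \emph{relative to the size of $\ell$} at the current scale. Each step of the iteration halves this relative error, up to a term that tends to zero. That term need not be summable for the error to stay small.

The unwanted components are subsolutions supported in a thin set, so they decay quickly, as in the interior clean-up lemma of \cite{CKL}. If the iteration cannot be started at any scale, we lift the blow-up limits to $\R^{d+2}$ and use the interior frequency gap. This proves Theorems~\ref{t:order} and~\ref{t:C1}. The Dini condition enters only afterwards, to make the functions $\ell$ converge.

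For Theorem~\ref{t:dim} we use doubling indices, which are almost monotone as in \cite{Tol,LMNN}. We show that the contact points at which the index is nearly constant over many scales lie close to a $(d-2)$-plane. This is a boundary version of Logunov's simplex lemma \cite{Log}. For harmonic functions with large index, a lemma of this kind is the main tool of \cite{JT}, where almost monotonicity is also used for solutions that are small near the boundary. Our version covers segregated systems and all values of the index. It therefore fits directly into the counting scheme of Cheeger and Naber \cite{CN}.

For Theorem~\ref{t:sharp} we solve \eqref{e:min} exactly in a dumbbell and then add a small ridge that crosses the interface obliquely. The ridge is built from a conformal map, as are the non-Dini domains of \cite{KZ}.

\subsection{Plan of the paper}
Section~\ref{s:prelim} contains preliminaries. Theorems~\ref{t:order} and~\ref{t:C1} are proved in Section~\ref{s:clean}, Theorem~\ref{t:dim} in Section~\ref{s:dim}, and Theorems~\ref{t:taylor} and~\ref{t:dini} in Section~\ref{s:dini}. Sections~\ref{s:2D} and~\ref{s:sharp} prove Theorems~\ref{t:2D} and~\ref{t:sharp}.

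\subsection{Notation}
We write $y=(y',y_d)$ and $B_r^+=B_r\cap\{y_d>0\}$. Note that $|u|=\sum_iu_i$. For $s\in\R$, the vector $P_{jk}(s)\in\R^N$ has $j$-th entry $s^+$, $k$-th entry $s^-$, and all other entries zero. For an affine function $\ell$ we put
\[
\|\ell\|_{x,r}=\sup_{B_r(x)}|\ell|=|\ell(x)|+r|\nabla\ell|.
\]
For $x\in\partial D$, $\cA_x$ is the space of affine functions with $\nabla\ell\cdot\nnu(x)=0$.

\section{Preliminaries}\label{s:prelim}

\subsection{Properties of minimizers}
The zero extension of $u_i$ satisfies $-\Delta u_i\le\lambda_iu_i$ in $\R^d$. Hence it is bounded and, since $\partial D$ is $C^1$, continuous. Suppose that $u_j$ is the only nonzero component in a connected open subset of $D$. By \eqref{e:ineq} it solves $-\Delta u_j=\lambda_ju_j$ there, and it is positive by Theorem~\ref{t:int} and the strong maximum principle. Consequently, at least two of the sets $\Omega_i$ meet every neighborhood of a point of $\FD$.

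Let $V=\sum_i\lambda_iu_i^2$ and $T=2\sum_i\nabla u_i\otimes\nabla u_i-(|\nabla u|^2-V)\,\mathrm{Id}$.

\begin{lemma}\label{l:var}
We have $\Delta|u|^2=2(|\nabla u|^2-V)$ in $\R^d$. If $X\in C_c^\infty(\R^d;\R^d)$ and $\mathrm{id}+\tau X$ maps $\R^d\setminus D$ into itself for small $\tau>0$, then $\int T:DX\ge0$. Equality holds if $X$ is supported in $D$.
\end{lemma}

\begin{proof}
Differentiate the functional in \eqref{e:min} along $(1+\tau\eta)u$, with $\eta\in C_c^\infty(\R^d)$, and along $u\circ(\mathrm{id}+\tau X)$. The one-sided variation is the one used in \cite{OV1}.
\end{proof}

\subsection{Properties of the blow-up limits}
For $O\subset\R^m$ open, let $\mathcal S(O)$ be the class of maps $W\in H^1_{\rm loc}(O;\R^N)$ with $W_i\ge0$ and $W_iW_j=0$ for $i\ne j$ that satisfy \eqref{e:ineq} with all $\lambda_i=0$. Such maps locally minimize the Dirichlet energy among segregated maps \cite{WZ}. We use the following interior results from \cite{CTVI,CL08,TT}; the value $3/2$ is from \cite{ST}, see also \cite{OV3}.

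\begin{theorem}\label{t:S}
Let $O$ be connected, $0\not\equiv W\in\mathcal S(O)$ and $x\in O$. Then $W$ is locally Lipschitz and $H_W(r)=r^{1-m}\int_{\partial B_r(x)}|W|^2$ is positive. The frequency $rH_W'/(2H_W)$ is nondecreasing. If it is constantly equal to $\gamma$, then $W$ is $\gamma$-homogeneous about $x$.

Suppose that $W(x)=0$, and let $\gamma$ be the limit of the frequency as $r\to0$. Then either $\gamma\ge3/2$, or $\gamma=1$. In the latter case $W(x+r\,\cdot)/\sqrt{H_W(r)}$ converges locally uniformly, along some sequence $r\to0$, to $y\mapsto P_{jk}(b\cdot y)$ with $j\ne k$ and $b\ne0$.
\end{theorem}

A \emph{blow-up sequence} is a sequence $u^n(y)=u(x_n+r_nQ_ny)/m_n$, where $x_n\in\partial D$, $r_n\to0$, $m_n>0$, $Q_n\in O(d)$ and $Q_n\e_d=-\nnu(x_n)$. The rescaled domains converge to $\{y_d>0\}$, and the rescaled eigenvalues $r_n^2\lambda_i$ tend to zero.

\begin{lemma}\label{l:comp}
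If a blow-up sequence is bounded in $L^2(B_R)$, a subsequence converges locally uniformly in $B_R$ to a map $U\in\mathcal S(B_R^+)$ that vanishes on $\{y_d\le0\}$. Moreover,
\begin{equation}\label{e:lift}
W(y',\xi)=U(y',|\xi|)/|\xi|,\qquad(y',\xi)\in\R^{d-1}\times\R^3,
\end{equation}
belongs to the class $\mathcal S$ in the ball of radius $R$ in $\R^{d+2}$.
\end{lemma}

\begin{proof}
The components are nonnegative subsolutions, so they are bounded in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$. An $L^2_{\rm loc}$ limit $U$ belongs to $\mathcal S(B_R^+)$, vanishes on $\{y_d<0\}$, and has subharmonic components. Comparison with a harmonic function gives $|U|\le Cy_d^+$ locally. With Theorem~\ref{t:S}, this shows that $U$ is continuous in $B_R$.

The mean value inequality now gives $u_i^n\le U_i+o(1)$ locally uniformly in $B_R$. Applied to the supersolution $u^n_i-\sum_{j\ne i}u^n_j$, whose positive part is $u_i^n$, it gives $u_i^n\ge U_i-o(1)$ locally uniformly in $B_R^+$. Since $U$ is small near $\{y_d\le0\}$, the convergence is locally uniform in $B_R$.

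Finally, $\Delta\big(f(y',|\xi|)/|\xi|\big)=(\Delta f)(y',|\xi|)/|\xi|$ for $\xi\ne0$. So $W$ satisfies the required inequalities off $\{\xi=0\}$. This set has zero capacity and $W$ is locally bounded, so $W\in H^1_{\rm loc}$ and the inequalities extend across it.
\end{proof}

\begin{lemma}\label{l:gap}
In Lemma~\ref{l:comp} let $R=1$ and $|U|\le1$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $|U(y)|\le C_d|y|^{5/2}$ in $B_{1/2}$.
\item[(b)] Some sequence $U(\rho_n\,\cdot)/m_n$, with $\rho_n\to0$, converges locally uniformly to $y_d^+P_{jk}(\ell(y'))$, where $\ell\not\equiv0$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|W|\le C_d$ in $B_{3/4}$, and we may assume $W\not\equiv0$. If $W(0)\ne0$, then (b) holds with $\ell$ constant. If the frequency at $0$ is $1$, the limit in Theorem~\ref{t:S} is invariant under rotations of $\xi$, so (b) holds with $\ell$ linear. Otherwise $H_W(r)\le Cr^3$ for $r\le 3/4$. Since $|W|^2$ is subharmonic, $|W|\le C|\cdot|^{3/2}$ in $B_{1/2}$, which gives (a).
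\end{proof}

\subsection{Harmonic functions near the boundary}
Let $\phi$ be the Green function of $D$ with a fixed pole, extended by zero. For small $r$ set
\[
c(x,r)=\frac{\phi(x-r\nnu(x))}r,\qquad\delta(r)=\sup_{x\in\partial D}\ \sup_{D\cap B_r(x)}\frac{|\phi-c(x,r)t_x|}{r\,c(x,r)} .
\]

\begin{lemma}\label{l:green}
As $r\to0$ we have $\delta(r)\to0$. For each $K$, also $c(x',r')/c(x,r)\to1$, uniformly for $x,x'\in\partial D$ with $|x-x'|\le Kr$ and $r/K\le r'\le Kr$.
\end{lemma}

\begin{proof}
Let $x_n,r_n,Q_n$ be as in a blow-up sequence. By the Carleson estimate \cite{CFMS,JK} and the Harnack inequality, the functions $\phi(x_n+r_nQ_n\,\cdot)/(r_nc(x_n,r_n))$ are locally bounded, hence locally equi-H\"older. Every limit is positive and harmonic in $\{y_d>0\}$, vanishes elsewhere, and equals $1$ at $\e_d$. It is therefore $y_d^+$. Both claims follow.
\end{proof}

\begin{lemma}\label{l:harm}
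For every $\theta\in(0,1/4)$ there is $L_\theta>0$ with the following property. Let $O=\{y_d>g(y')\}$, where $g(0)=0$ and $g$ is $L_\theta$-Lipschitz. Let $h$ be harmonic in $O\cap B_1$, vanish continuously on $\partial O\cap B_1$, and satisfy $|h|\le1$. Then there is an affine $\ell=\ell(y')$ such that $\|\ell\|_{0,1}\le C_d$ and $|h-y_d\ell|\le C_d\theta^3$ in $O\cap B_\theta$.
\end{lemma}

\begin{proof}
If $g=0$, reflect $h$ oddly and take its Taylor polynomial of degree two. The general case follows by compactness, with a larger $C_d$, because the zero extensions of the functions $h$ are locally equi-H\"older in $B_1$.
\end{proof}

\section{Clean-up in \texorpdfstring{$C^1$}{C1} domains}\label{s:clean}

In this section $(v,z)$ is one of the pairs
\begin{equation}\label{e:pairs}
\Big(u_j-u_k,\ \sum_{i\ne j,k}u_i\Big),\qquad\Big(u_j,\ \sum_{i\ne j}u_i\Big).
\end{equation}
In both cases $z\ge0$, $vz=0$ and $|u|=|v|+z$. By \eqref{e:ineq},
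\begin{equation}\label{e:vz}
-\Delta z\le\Lambda z\ \text{ in }\R^d,\qquad-\Delta(v+z)\le\Lambda|u|\ \text{ and }\ -\Delta(v-z)\ge-\Lambda|u|\ \text{ in }D.
\end{equation}
For $x\in\partial D$ and $\ell\in\cA_x$ put
\[
E(x,r,\ell)=\sup_{D\cap B_r(x)}|v-\ell\phi|,\qquad Z(x,r)=\sup_{B_r(x)}z,\qquad\cE(x,r,\ell)=\frac{E(x,r,\ell)+Z(x,r)}{r\,c(x,r)\,\|\ell\|_{x,r}},
\]
the last for $\ell\not\equiv0$. We omit $x$ when it is fixed.

\subsection{Decay of the excess}

\begin{lemma}\label{l:step}
There is $C=C(d,\Lambda)$ such that, for every $\theta\in(0,1/8)$, the following holds for all $r\le r_\theta$. Given $x\in\partial D$ and $\ell\in\cA_x$, there is $\ell'\in\cA_x$ such that, with $c=c(x,r)$,
\begin{align}
rc\,\|\ell'-\ell\|_r&\le CE(r,\ell),\label{e:step1}\\
E(\theta r,\ell')&\le C\theta^3E(r,\ell)+Z(r/2)+Cr^2\big(M(r)+c\,\delta(r)|\nabla\ell|\big).\label{e:step2}
\end{align}
\end{lemma}

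\begin{proof}
Let $O=D\cap B_{r/2}(x)$. Let $h$ be harmonic in $O$ with $f:=v-\ell\phi-h\in H^1_0(O)$. Then $|h|\le E(r,\ell)$. Since $\nabla\ell\cdot\nabla t_x=0$,
\[
\Delta(\ell\phi)=2\nabla\ell\cdot\nabla\phi=\dive Y,\qquad Y=2(\phi-ct_x)\nabla\ell,\qquad|Y|\le2rc\,\delta(r)|\nabla\ell| .
\]
By \eqref{e:vz}, in $O$ we have
\[
-\Delta(f+z)\le\Lambda|u|+\dive Y,\qquad-\Delta(f-z)\ge-\Lambda|u|+\dive Y .
\]
On $\partial O$ we have $|f\pm z|\le Z(r/2)$. The maximum principle \cite[Theorem 8.16]{GT} and $z\ge0$ give
\[
|f|\le Z(r/2)+Cr^2\big(M(r)+c\,\delta(r)|\nabla\ell|\big).
\]
The function $h$ vanishes on $\partial D\cap B_{r/2}(x)$. For small $r$, Lemma~\ref{l:harm} yields $\ell_h\in\cA_x$ with $rc\|\ell_h\|_r\le CE(r,\ell)$ and $|h-ct_x\ell_h|\le C\theta^3E(r,\ell)$ in $D\cap B_{\theta r}(x)$. Once $\delta(r)\le\theta^3$, we may replace $ct_x$ by $\phi$ in this estimate. Take $\ell'=\ell+\ell_h$.
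\end{proof}

\begin{lemma}\label{l:decay}
There are $\theta\in(0,1/8)$ and $\eps_1,r_1,C>0$ such that, if $r\le r_1$ and $\cE(x,r,\ell)\le\eps_1$, then the function $\ell'$ of Lemma~\ref{l:step} satisfies
\[
\|\ell'-\ell\|_r\le C\cE(r,\ell)\|\ell\|_r\le\tfrac12\|\ell\|_r,\qquad\cE(\theta r,\ell')\le\tfrac12\cE(r,\ell)+C(r^2+\delta(r)).
\]
\end{lemma}

\begin{proof}
The first inequality is \eqref{e:step1}. Put $\eps=\eps_1+\delta(r)$. At points of $B_r(x)$ where $z>0$ we have $v=0$, and hence $|\ell t_x|\le\eps r\|\ell\|_r$. At such points either $|t_x|\le\sqrt\eps\,r$ or $|\ell|\le\sqrt\eps\|\ell\|_r$. They therefore fill a set of measure at most $C\sqrt\eps\,r^d$. The $L^2$--$L^\infty$ estimate for the subsolution $z$ gives
\[
Z(\theta r)\le Z(r/2)\le C\eps^{1/4}Z(r).
\]
Also $M(r)\le Crc\|\ell\|_r$. For small $r$ we have $c(x,\theta r)\ge c/2$, while $\|\ell'\|_{\theta r}\ge\theta\|\ell\|_r/2$. Thus \eqref{e:step2} implies
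\[
\cE(\theta r,\ell')\le C\big(\theta+\theta^{-2}\eps^{1/4}\big)\cE(r,\ell)+C\theta^{-2}(r^2+\delta(r)),
\]
with $C=C(d,\Lambda)$. Choose first $\theta$, and then $\eps_1$ and $r_1$.
\end{proof}

\begin{lemma}\label{l:inner}
There are $\eps_2,r_2>0$ with the following property. If $B_r(y)\subset D$, $r\le r_2$, and an affine $\ell\not\equiv0$ satisfies
\[
\sup_{B_r(y)}|v-\ell|+\sup_{B_r(y)}z\le\eps_2\|\ell\|_{y,r},
\]
then $z(y)=0$.
\end{lemma}

\begin{proof}
Denote the two suprema by $E(r,\ell)$ and $Z(r)$, and put $\cE=(E+Z)/\|\ell\|_{y,r}$. Let $h$ be the harmonic replacement of $v-\ell$ in $B_{r/2}(y)$. Let $\ell'-\ell$ be its first order Taylor polynomial at $y$. As in Lemma~\ref{l:step}, for $\vartheta<1/4$,
\[
\|\ell'-\ell\|_r\le CE(r,\ell),\qquad E(\vartheta r,\ell')\le C\vartheta^2E(r,\ell)+Z(r/2)+Cr^2M(y,r).
\]
In $B_r(y)$ the set $\{z>0\}$ lies in $\{|\ell|\le\eps_2\|\ell\|_r\}$, so $Z(r/2)\le C\eps_2^{1/2}Z(r)$. Moreover $\|\ell'\|_{\vartheta r}\ge\vartheta\|\ell\|_r/2$. For suitable $\vartheta$ and $\eps_2$ we get $\cE(\vartheta r,\ell')\le\frac12\cE(r,\ell)+Cr^2$.

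If $r_2$ is small, this can be iterated. We obtain $\ell_m$ with $\cE_m:=\cE(\vartheta^mr,\ell_m)\to0$. Since $\|\ell_m\|_{\vartheta^mr}\le2\sup|u|$, we conclude that $z(y)\le2\cE_m\sup|u|\to0$.
\end{proof}

\subsection{The clean-up}

\begin{proposition}\label{p:clean}
There are $\eps_0,r_0>0$ such that, if $x_0\in\partial D$, $r\le r_0$ and $\cE(x_0,r,\ell)\le\eps_0$ for some $\ell\in\cA_{x_0}\setminus\{0\}$, then:
\begin{enumerate}
\item[(a)] for $x\in\partial D\cap B_{r/4}(x_0)$ and $s\le r/2$ there is $\ell_{x,s}\in\cA_x\setminus\{0\}$ such that $\cE(x,s,\ell_{x,s})\to0$ as $s\to0$, uniformly in $x$;
\item[(b)] $z\equiv0$ in $B_{r/8}(x_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps\le\eps_1$ be a constant to be fixed below. For $x$ as in (a), define $\ell_0\in\cA_x$ by requiring that $\ell_0(x)=\ell(x)$ and that $\nabla\ell_0$ is the projection of $\nabla\ell$ onto $\nnu(x)^\perp$. Then $|\nabla\ell_0-\nabla\ell|\le C\sigma(r)|\nabla\ell|$ and $\|\ell_0\|_{x,r/2}\ge\|\ell\|_{x_0,r}/8$. By Lemma~\ref{l:green},
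\[
\cE(x,r/2,\ell_0)\le C(\eps_0+\sigma(r)).
\]
Choose $\eps_0$ and $r_0$ so that this is at most $\eps$. Require also that, for $s\le r_0$, both $\delta(s)$ and the term $C(s^2+\delta(s))$ of Lemma~\ref{l:decay} are at most $\eps/2$. That lemma then applies at all the scales $s_m=\theta^mr/2$. It gives $\ell_m\in\cA_x$ for which $\cE_m=\cE(x,s_m,\ell_m)$ satisfies
\begin{equation}\label{e:Em}
\cE_m\le\eps,\qquad\cE_{m+1}\le\tfrac12\cE_m+C(s_m^2+\delta(s_m)).
\end{equation}
Hence $\cE_m\to0$ uniformly in $x$. For $s\in(s_{m+1},s_m]$ put $\ell_{x,s}=\ell_m$. Then $\cE(x,s,\ell_{x,s})\le2\theta^{-2}\cE_m$, which proves (a).

Let $y\in D\cap B_{r/8}(x_0)$, let $x$ be a nearest boundary point, and put $t=|y-x|$. Then $x\in B_{r/4}(x_0)$ and $y=x-t\nnu(x)$. Choose $m$ with $2t\le s_m<2t/\theta$, and write $c=c(x,s_m)$. For $\kappa\in(0,1)$, in $B_{\kappa t}(y)$ we have
\[
v-ct\ell_m=(v-\ell_m\phi)+\ell_m(\phi-ct_x)+c\ell_m(t_x-t),\qquad|t_x-t|\le\kappa t .
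\]
Since $\ell_m(y)=\ell_m(x)$, we also have $\|\ell_m\|_{y,\kappa t}\ge(\kappa t/s_m)\|\ell_m\|_{x,s_m}$. Therefore
\[
\sup_{B_{\kappa t}(y)}|v-ct\ell_m|+\sup_{B_{\kappa t}(y)}z\le\Big(\frac{8\eps}{\kappa\theta^2}+\kappa\Big)\|ct\ell_m\|_{y,\kappa t}.
\]
Take $\kappa=\eps_2/2$ and then $\eps$ small. Lemma~\ref{l:inner} gives $z(y)=0$.
\end{proof}

\begin{corollary}\label{c:seq}
Suppose that a blow-up sequence converges uniformly in $B_1$ to $y_d^+P_{jk}(\ell(y'))$, with $\ell\not\equiv0$ affine.
\begin{enumerate}
\item[(a)] For large $n$, Proposition~\ref{p:clean} applies at $(x_n,r_n)$ with $v=u_j-u_k$.
\item[(b)] Each $y\in B_1\cap\{y_d=0\}$ with $\ell(y')>0$ has a neighborhood in which, for large $n$, the rescaled boundary lies in the rescaled $\omega_j$. The same holds for $\ell(y')<0$ and $\omega_k$.
\item[(c)] If $\ell(0)=0$, the rescalings of $\FD$ converge to $\{y_d=\ell(y')=0\}$ in the Hausdorff sense, locally in $B_1$.
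\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma~\ref{l:green}. For (b), use the second pair in \eqref{e:pairs} and a constant affine function, in a ball of small rescaled radius $\rho$ centered at a boundary point converging to $y$. The upper limit of the excess is at most $C\rho|\nabla\ell|/\ell(y')$, which is less than $\eps_0$ for small $\rho$. So only $u_j$ is nonzero in the concentric ball of radius $\rho/8$.

Part (c) follows from (b), because a connected subset of $\partial D$ that meets both $\omega_j$ and $\omega_k$ must meet $\FD$.
\end{proof}

\subsection{Proof of Theorems \ref{t:order} and \ref{t:C1}}
Call $x_0\in\partial D$ \emph{flat} if Proposition~\ref{p:clean} applies at $x_0$ for some $r\le r_0$ and some $v=u_j-u_k$.

\emph{Step 1: points of $\omega_j$.} Near such a point, $u_j(x)e^{\sqrt{\lambda_j}\,s}$ and $\phi(x)$ are positive harmonic functions of $(x,s)\in D\times\R$ that vanish on the boundary. By the boundary Harnack principle \cite{CFMS,JK}, $u_j/\phi$ has a positive finite limit at $x_0$. Lemma~\ref{l:green} gives $M(x_0,r/2)/M(x_0,r)\to1/2$, so $M(x_0,r)=r^{1+o(1)}$.

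\emph{Step 2: points that are not flat.} Given $\gamma<5/2$, fix $\vartheta<1/2$ with $C_d\vartheta^{5/2}<\vartheta^\gamma$, where $C_d$ is the constant of Lemma~\ref{l:gap}. Suppose that $M(x_0,\vartheta r_n)>\vartheta^\gamma M(x_0,r_n)$ for some sequence $r_n\to0$. The blow-up sequence with $m_n=M(x_0,r_n)$ has a limit $U$ that violates Lemma~\ref{l:gap}(a). By alternative (b) and a diagonal argument, Corollary~\ref{c:seq}(a) applies at $x_0$. So $x_0$ is flat, a contradiction. Hence $M(x_0,\vartheta r)\le\vartheta^\gamma M(x_0,r)$ for all small $r$, and $M(x_0,r)=O(r^\gamma)$.

\emph{Step 3: flat points of $\FD$.} Let $x_0$ be such a point, and let $\rho=r/8$. By Proposition~\ref{p:clean}(b), only $u_j$ and $u_k$ are nonzero in $B_\rho(x_0)$. Take any $x_n\in\FD\cap B_\rho(x_0)$ and $s_n\to0$. Form the blow-up sequence at scales $s_n$ with $m_n=s_nc(x_n,s_n)\|\ell_{x_n,s_n}\|_{x_n,s_n}$.

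By Proposition~\ref{p:clean}(a), a subsequence converges uniformly in $B_1$ to $y_d^+P_{jk}(\ell(y'))$ with $\|\ell\|_{0,1}=1$. Since $x_n\in\FD$, Corollary~\ref{c:seq}(b) forces $\ell(0)=0$. Consequently, uniformly for $x\in\FD\cap B_\rho(x_0)$,
\begin{equation}\label{e:lin}
\frac{|\ell_{x,s}(x)|}{\|\ell_{x,s}\|_{x,s}}\to0,\qquad\frac{M(x,s/2)}{M(x,s)}\to\frac14\qquad\text{as }s\to0 .
\end{equation}
So $M(x,s)=s^{2+o(1)}$ at all these points. This completes the proof of Theorem~\ref{t:order}. It also shows that $\RD$ is the set of flat points of $\FD$, and that it is relatively open. Corollary~\ref{c:seq}(b) and (c) give parts (i) and (iii) of Theorem~\ref{t:C1}.

\emph{Step 4: the interior interface.} Since $z=0$ in $B_\rho(x_0)$, the inequalities \eqref{e:ineq} give
\begin{equation}\label{e:scalar}
-\Delta v=\lambda_jv^+-\lambda_kv^-\qquad\text{in }D\cap B_\rho(x_0).
\end{equation}
Let $y\in\F$ be close to $x_0$, and let $x$ and $t$ be as in the proof of Proposition~\ref{p:clean}. Write $\ell=\ell_{x,2t}$, $c=c(x,2t)$ and $\|\ell\|=\|\ell\|_{x,2t}$. In $B_{t/2}(y)$ we have $|v-c\ell t_x|\le o(1)\,ct\|\ell\|$ as $t\to0$. Since $v(y)=0$, this gives $\ell(y)=o(\|\ell\|)$, and thus $\|\ell\|\le Ct|\nabla\ell|$.

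The function $\ell t_x$ is harmonic, and $|\Delta v|\le Cct\|\ell\|$. The interior gradient estimate yields
\[
\nabla v(y)=c\big(t\nabla\ell-\ell(y)\nnu(x)+o(\|\ell\|)\big)=ct\big(\nabla\ell+o(|\nabla\ell|)\big).
\]
As $0\ne\nabla\ell\perp\nnu(x)$, part (ii) follows after decreasing $\rho$.\qed

\section{Almgren monotonicity formula and size of the contact set}\label{s:dim}

\subsection{Almost monotonicity}
For $p\in\R^d$ define
\[
H(p,r)=r^{1-d}\int_{\partial B_r(p)}|u|^2,\qquad\Pi(p,r)=\int_{B_r(p)}\operatorname{tr}T-r\int_{\partial B_r(p)}T\bm n\cdot\bm n,
\]
where $\bm n$ is the unit normal to the sphere. For almost every $r$,
\begin{equation}\label{e:Pi}
\Pi(p,r)=\lim\int T:DX,\qquad X(y)=\eta(|y-p|)(y-p),
\end{equation}
as the smooth nonincreasing cut-off $\eta$ tends to the characteristic function of $[0,r]$.

\begin{lemma}\label{l:freq}
There are $r_*,C>0$, depending on $d$ and $\Lambda$, such that $H(p,s)\le2H(p,r)$ for $s\le r\le r_*$. On every subinterval of $(0,r_*]$ where $H>0$, the function $H'$ is locally absolutely continuous and
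\begin{equation}\label{e:freq}
\Big(r\frac{d}{dr}\Big)^2\log H\ge\frac{2r^{2-d}\,\Pi}H-Cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:var}, $rH'=2I$, where
\[
I(r)=r^{2-d}\int_{B_r}(|\nabla u|^2-V)=r^{2-d}\int_{\partial B_r}u\cdot\partial_{\bm n}u
\]
and the last equality holds for almost every $r$. Thus $H'(r)\ge-Cr\sup_{(0,r]}H$, which gives the first claim. In particular,
\begin{equation}\label{e:solid}
\int_{B_r(p)}|u|^2\le\frac2d\,r^dH(p,r).
\end{equation}
The definition of $\Pi$ gives
\[
rI'=r^{2-d}\Big(\Pi+2r\int_{\partial B_r}|\partial_{\bm n}u|^2-2\int_{B_r}V\Big).
\]
The left side of \eqref{e:freq} equals $2rI'/H-4I^2/H^2$. By the Cauchy--Schwarz inequality, $I^2\le r^{3-d}H\int_{\partial B_r}|\partial_{\bm n}u|^2$. Together with \eqref{e:solid}, this proves \eqref{e:freq}.
\end{proof}

For $x\in\overline D$ and $0<a<b\le r_*$ define
\[
G(x,r)=\log\|u\|_{L^2(B_r(x))},\qquad\cN(x;a,b)=\frac{G(x,b)-G(x,a)}{\log(b/a)} .
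\]
These are finite by Theorem~\ref{t:int}. By \eqref{e:solid}, $\cN\ge d/4\ge1/2$.

\begin{lemma}\label{l:mono}
For every $K\ge2$ there is $r_K>0$ such that
\[
\cN(x;a,b)\le(1+1/K)\,\cN(x;a',b')
\]
whenever $x\in\partial D$, $0<a<b\le a'<b'\le\min\{r_K,Ka\}$ and $\min\{b/a,b'/a'\}\ge1+1/K$.
\end{lemma}

\begin{proof}
Let $h=\eps a$ and $p=x-h\nnu(x)\in D$. For $y\in\partial D\cap B_{4b'}(p)$,
\[
(y-p)\cdot\nnu(y)\ge h/2-Cb'\sigma(b')>0,
\]
provided $r_K$ is small in terms of $\eps$ and $K$. So Lemma~\ref{l:var} applies to the fields in \eqref{e:Pi}, and $\Pi(p,r)\ge0$ for almost every $r\le2b'$. Also $H(p,r)>0$, by \eqref{e:solid}. Hence $\log H(p,r)+Cr^2$ is convex in $\log r$.

We have $\int_{B_r(p)}|u|^2=\int_0^1r^ds^{d-1}H(p,rs)\,ds$, and an integral of log-convex functions is log-convex. So $G(p,r)+Cr^2$ is convex in $\log r$ as well. Therefore
\[
\cN(p;a-h,b+h)\le\cN(p;a'+h,b'-h)+Cr_K^2 .
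\]
The inclusions $B_{r-h}(p)\subset B_r(x)\subset B_{r+h}(p)$ now give
\[
\cN(x;a,b)\le(1+C_K\eps)\,\cN(x;a',b')+Cr_K^2 .
\]
Since $\cN\ge1/2$, it suffices to choose $\eps$ and then $r_K$ small.
\end{proof}

\subsection{A boundary simplex lemma}
We say that $x\in\partial D$ is \emph{$R$-pinched at scale $r$} if
\[
\cN(x;r/R,2r/R)\ge(1-1/R)\,\cN(x;Rr,2Rr).
\]

\begin{proposition}\label{p:simplex}
For every $\eta\in(0,1/2)$ there are an integer $m\ge1$ and $\bar r>0$ with the following property. Let $R=\eta^{-m}$, $r\le\bar r$ and $x\in\partial D$. Then the points of $\FD\cap B_r(x)$ that are $R$-pinched at scale $r$ lie within distance $\eta r$ of an affine $(d-2)$-plane.
\end{proposition}

\begin{proof}
Suppose not. For $R_n=\eta^{-n}$ we find counterexamples at scales $r_n\to0$, which we may take so small that $2R_nr_n\le r_K$ for $K=4R_n^2$. In each of them choose $d$ pinched points, each at distance at least $\eta r_n$ from the affine span of the previous ones.

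Form the blow-up sequence $u^n$ centered at the first point, with $\|u^n\|_{L^2(B_1)}=1$. A subscript $n$ will denote quantities computed for $u^n$. The rescaled points $y^n_0=0,y^n_1,\dots,y^n_{d-1}$ converge, along a subsequence, to affinely independent points $y_0,\dots,y_{d-1}$ of $\{y\cdot\e_d=0\}$. Put $\gamma_n=\cN_n(0;1,2)$. Pinching and Lemma~\ref{l:mono} give
\begin{equation}\label{e:pinch}
\frac{\cN_n(y_i^n;a,b)}{\cN_n(y_i^n;1,2)}\to1\qquad\text{for all }0<a<b\text{ and all }i.
\end{equation}

\emph{Case 1: $\gamma_n$ has a bounded subsequence.} By \eqref{e:pinch} and Lemma~\ref{l:comp}, a subsequence of $u^n$ converges locally uniformly in $\R^d$ to some $U\not\equiv0$. For large $a<b$ the numbers $\cN_n(y_i^n;a,b)$ have finite limits. So \eqref{e:pinch} shows that $\|U\|_{L^2(B_s(y_i))}$ is a positive multiple of a power of $s$. Letting $s\to\infty$, we see that the power does not depend on $i$.

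The lift $W$ in \eqref{e:lift} satisfies $\int_{B_s(y_i)}|W|^2=4\pi\int_{B_s(y_i)}|U|^2$. By Theorem~\ref{t:S}, $W$ is homogeneous of one degree $\gamma\ge0$ about all the points $y_i$. It is thus invariant under translations in $y'$, and $|W|=c|\xi|^\gamma$ with $c>0$. Since $\{\xi\ne0\}$ is connected, $W$ has only one nonzero component, and this component is harmonic. Hence $\gamma=0$ and $U=y_d^+P_{jk}(c)$. By Corollary~\ref{c:seq}(b) the first point belongs to $\omega_j$ for large $n$. This is a contradiction.

\emph{Case 2: $\gamma_n\to\infty$.} Put $g_n=G_n/\gamma_n$. We first obtain upper and lower bounds for $u^n$ on this exponential scale. We then show that they contradict \eqref{e:freq} at a center \emph{outside} the domain.

\emph{Upper bound.} By \eqref{e:pinch}, $g_n(0,s)\to\log s$ for every $s>0$. If $y^n\to y$ and $s>|y|$, inclusion of balls gives
\begin{equation}\label{e:incl}
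\log(s-|y|)\le\liminf g_n(y^n,s)\le\limsup g_n(y^n,s)\le\log(s+|y|).
\end{equation}
By \eqref{e:pinch} and \eqref{e:incl}, every subsequential limit of $g_n(y_i^n,\cdot)$ is an affine function of $\log s$ that differs from $\log s$ by $O(1/s)$ at infinity. So $g_n(y_i^n,s)\to\log s$ for all $i$. Let $\varrho(y)=\min_i|y-y_i|$. The $L^2$--$L^\infty$ estimate for subsolutions yields, for compact sets $A$ with $\max_A\varrho>0$,
\begin{equation}\label{e:up}
\limsup\frac1{\gamma_n}\log\max_A|u^n|\le\log\max_A\varrho .
\end{equation}

\emph{Lower bound.} Let $\bar y$ be the barycenter of the $y_i$, and let $\bar y^n\to\bar y$ be points of the rescaled boundaries. For fixed $s$ and large $S$, Lemma~\ref{l:mono} and \eqref{e:incl} give
\[
\limsup\frac{\cN_n(\bar y^n;s,S)}{\gamma_n}\le\limsup\frac{\cN_n(\bar y^n;S,S^2)}{\gamma_n}\le1+\frac C{S\log S}.
\]
Use \eqref{e:incl} at radius $S$ and let $S\to\infty$. We obtain
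\begin{equation}\label{e:low}
\liminf g_n(\bar y^n,s)\ge\log s\qquad\text{for every }s>0 .
\end{equation}

\emph{Geometry.} Since $\bar y$ is interior to the simplex, there is $h\in(0,1)$ such that $\max_i(y_i-\bar y)\cdot\xi\ge2h|\xi|$ for all $\xi\perp\e_d$. Set $p=\bar y-h\e_d$. For a unit vector $\bm n=(\bm n',\bm n\cdot\e_d)$ and $s\ge1$,
\[
\varrho(p+s\bm n)\le s-2h|\bm n'|-h\,\bm n\cdot\e_d+C/s .
\]
If $\bm n\cdot\e_d\ge0$, the right side is at most $s-h+C/s$. If in addition $(p+s\bm n)\cdot\e_d\le3$, it is at most $s-2h+C/s$. Hence there is $s_1>2$ such that, for all $s\ge s_1$,
\begin{equation}\label{e:geom}
\begin{aligned}
\varrho&\le s-\tfrac12h&&\text{on }\overline{B_s(p)}\cap\{y\cdot\e_d\ge-h\},\\
\varrho&\le s-\tfrac74h&&\text{on }\overline{B_s(p)}\cap\{-h\le y\cdot\e_d\le3\}.
\end{aligned}
\end{equation}
Fix $S>s_1$. For large $n$, the map $u^n$ vanishes on $B_{S+1}(p)\cap\{y\cdot\e_d<-h\}$. Put $\psi_n(s)=(2\gamma_n)^{-1}\log H_n(p,s)$. From \eqref{e:solid}, \eqref{e:low}, \eqref{e:up} and \eqref{e:geom} we get, for $s\in[s_1,S]$,
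\begin{equation}\label{e:psi}
\liminf_n\ \inf_{[s,S]}\psi_n\ge\log(s-h),\qquad\limsup_n\psi_n(s)\le\log(s-h/2).
\end{equation}

\emph{The term $\Pi_n$ is negligible.} Let $\chi$ be a smooth function of $y\cdot\e_d$, equal to $0$ below height $1$ and to $1$ above height $2$. For the fields in \eqref{e:Pi} and large $n$, the field $\chi X$ is supported in the rescaled domain. By Lemma~\ref{l:var}, we may replace $X$ by $(1-\chi)X$ in \eqref{e:Pi}. Integrating in $r$ and using the Caccioppoli inequality, we find for $[a,b]\subset[s_1,S]$ with $b-a\le h/4$ that
\[
\int_a^b|\Pi_n(p,r)|\,dr\le C\int_{B_b(p)\cap\{y\cdot\e_d<2\}}(|\nabla u^n|^2+|u^n|^2)\le C\sup_{B_{a+h/2}(p)\cap\{y\cdot\e_d<3\}}|u^n|^2 ,
\]
with $C$ independent of $n$. By \eqref{e:up} and \eqref{e:geom}, the right side is at most $(a-\frac54h+o(1))^{2\gamma_n}$. By \eqref{e:psi}, $H_n(p,\cdot)\ge(a-h-o(1))^{2\gamma_n}$ on $[a,b]$. Summing over finitely many such intervals, we get $\int_{s_1}^S|\Pi_n|/H_n\,dr\to0$.

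\emph{Conclusion.} By \eqref{e:freq}, $\psi_n$ is convex in $\log s$ on $[s_1,S]$ up to an error $o(1)$. With $s_2=\sqrt{s_1S}$, the bounds \eqref{e:psi} give $(s_2-h)^2\le(s_1-h/2)(S-h/2)$. Hence
\[
(1-h/s_2)^2\le1-h/(2s_1).
\]
This is false for large $S$.
\end{proof}

\subsection{Proof of Theorem \ref{t:dim}}
Fix $\eps>0$ and $\eta\in(0,1/2)$. Let $m$, $R$ and $\bar r$ be given by Proposition~\ref{p:simplex}, and put $\tau=\eps/(2mR)$. For a small $\rho\le\bar r$ set
\[
r_j=\eta^j\rho,\qquad a_x(j)=\log\cN(x;r_j,2r_j)\qquad(j\ge-m).
\]
Then $a_x(j)\ge-\log2$. If $\rho$ is small enough, Lemma~\ref{l:mono} gives $a_x(j+1)\le a_x(j)+\tau$. By compactness of $\partial D$, there is $A$ such that $a_x(j)\le A$ for $|j|\le m$ and all $x\in\partial D$.

Call $j\ge0$ \emph{bad} for $x$ if $x$ is not $R$-pinched at scale $r_j$. The difference $a_x(j+m)-a_x(j-m)$ is always at most $2m\tau$, and it is at most $-1/R$ when $j$ is bad. The sum of these differences over $0\le j<J$ telescopes, and is at least $-2m(A+\log2)$. So each $x$ has at most $\eps J+C$ bad indices below $J$, where $C$ is independent of $x$ and $J$.

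Divide $\FD$ into at most $2^J$ classes according to the set of bad indices below $J$. Cover each class successively by balls of radii $r_0,\dots,r_J$ centered in that class. If $j$ is not bad, Proposition~\ref{p:simplex} allows us to replace each ball of radius $r_j$ by $C_d\eta^{2-d}$ balls of radius $r_{j+1}$. If $j$ is bad, $C_d\eta^{-d}$ balls suffice. Thus $\FD$ is covered by
\[
C\,(2C_d)^J\eta^{-(d-2+2\eps)J}
\]
balls of radius $\eta^J\rho$. Its upper Minkowski dimension is at most $d-2+2\eps+\log(2C_d)/\log(1/\eta)$. Let $\eps$ and $\eta$ tend to $0$.\qed

\section{Quantitative blow-up analysis in Dini domains}\label{s:dini}

In this section $\sigma$ is Dini and $\beta<\beta'<1$. For $r\le1/2$ put $\sigma_\beta(r)=r^\beta\int_r^1\sigma(t)t^{-1-\beta}\,dt$. Then
\[
r^\beta+\sigma(r)\le C\sigma_\beta(r)\le C\Theta(r),\qquad\int_0^r\frac{\sigma_\beta(t)}t\,dt=\frac{\Theta(r)}\beta .
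\]
The function $\Theta$ is increasing, while $\sigma_\beta(r)/r^\beta$ and $\Theta(r)/r^\beta$ are nonincreasing. Consequently, for $r_m=\theta^mr_0$,
\begin{equation}\label{e:rec}
a_{m+1}\le\theta^{\beta'}a_m+C\sigma_\beta(r_m)\ \text{ for all }m\quad\Longrightarrow\quad a_m\le C'\sigma_\beta(r_m),\quad\sum_{i\ge m}a_i\le C'\Theta(r_m),
\end{equation}
for any nonnegative sequence $(a_m)$. Here $C'$ depends also on $a_0$, $r_0$ and $\theta$.

The following estimates for $\phi$ are classical in substance \cite{Wid}.

\begin{lemma}\label{l:greenD}
We have $\delta(r)\le C\sigma_\beta(r)$. The limit $c(x)=\lim_{r\to0}c(x,r)$ exists, $1/C\le c(x)\le C$, and $|c(x,r)-c(x)|\le C\Theta(r)$, uniformly in $x\in\partial D$.
\end{lemma}

\begin{proof}
Let $c=c(x,r)$. On $\partial D\cap B_r(x)$ we have $|t_x|\le Cr\sigma(r)$. Let $h_1$ be harmonic in $D\cap B_r(x)$, with boundary data $-ct_x$ truncated at $\pm Ccr\sigma(r)$. Then $h_2=\phi-ct_x-h_1$ vanishes on $\partial D\cap B_r(x)$, and $|h_2|\le cr(\delta(r)+C\sigma(r))$. For small $r$, Lemma~\ref{l:harm} applied to $h_2$ gives a constant $c'$ such that
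\[
|\phi-c't_x|\le Ccr\big(\theta^2\delta(r)+\sigma(r)\big)\qquad\text{in }D\cap B_{\theta r}(x).
\]
Evaluating at $x-\theta r\nnu(x)$, we see that $c'$ may be replaced by $c(x,\theta r)$. Hence $\delta(\theta r)\le C\theta\delta(r)+C\theta^{-1}\sigma(r)$. Choose $\theta$ with $C\theta\le\theta^{\beta'}$ and apply \eqref{e:rec}. The remaining claims follow from $|c(x,s)/c(x,r)-1|\le\delta(r)/\theta$ for $\theta r\le s\le r$.
\end{proof}

\begin{proposition}\label{p:quot}
Let $(v,z)$ be a pair as in \eqref{e:pairs}, with $z\equiv0$ near $x_0\in\partial D$. Then $w=v/\phi$ is of class $C^1$ up to $\partial D$ near $x_0$. Its gradient has modulus of continuity $C\Theta$ and is tangent to $\partial D$.
\end{proposition}

\begin{proof}
Let $x\in\partial D$ be close to $x_0$. Iterate Lemma~\ref{l:step} at the scales $r_m=\theta^mr_0$, starting from $\ell_0=0$. Put
\[
a_m=E(x,r_m,\ell_m)/r_m^2,\qquad b_m=|\ell_m(x)|+|\nabla\ell_m|.
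\]
By Lemma~\ref{l:greenD}, $M(x,r_m)\le r_m^2a_m+Cr_mb_m$. Choose $\theta$ and then $r_0$ small. Since $Z=0$, \eqref{e:step1} and \eqref{e:step2} give
\begin{equation}\label{e:ab}
\|\ell_{m+1}-\ell_m\|_{r_m}\le C_1r_ma_m,\qquad a_{m+1}\le\theta^{\beta'}a_m+C\sigma_\beta(r_m)b_m .
\end{equation}
In particular $b_{m+1}\le b_m+C_1a_m$. With $K=C_1/(1-\theta^{\beta'})$ we find
\[
b_{m+1}+Ka_{m+1}\le(1+C\sigma_\beta(r_m))(b_m+Ka_m).
\]
So $b_m$ is bounded, and \eqref{e:rec} applies to $a_m$. It follows that $\ell_m$ converges to some $\ell_x\in\cA_x$, with $\|\ell_m-\ell_x\|_{r_m}\le Cr_m\Theta(r_m)$. Thus, uniformly in $x$,
\begin{equation}\label{e:exp}
|v-\ell_x\phi|\le Cr^2\Theta(r)\qquad\text{in }D\cap B_r(x).
\end{equation}
Let $\tilde x$ be another boundary point and $r=|x-\tilde x|$. Compare the two expansions on $B_{r/2}(x-r\nnu(x))$, where $\phi\ge r/C$. This gives
\begin{equation}\label{e:ll}
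\|\ell_x-\ell_{\tilde x}\|_{x,r}\le Cr\Theta(r).
\end{equation}

Now let $y\in D$ be close to $x_0$, let $x$ be a nearest boundary point, and put $t=|y-x|$. In $B_{t/2}(y)$, the gradient estimate for the harmonic function $\phi-c(x,2t)t_x$ gives
\[
|\Delta(v-\ell_x\phi)|\le\Lambda|v|+2\big|\nabla\ell_x\cdot\nabla(\phi-c(x,2t)t_x)\big|\le C(t+\delta(2t))\le C\Theta(t).
\]
In this ball $\phi\ge t/C$, and $|D^i\phi|\le Ct^{1-i}$ for $i\le2$. Interior estimates and \eqref{e:exp} then yield, in $B_{t/4}(y)$,
\[
|w-\ell_x|+t|\nabla w-\nabla\ell_x|+t^{1+\beta}[\nabla w]_{C^\beta}\le Ct\Theta(t).
\]
Together with \eqref{e:ll}, this shows that $w$ and $\nabla w$ extend continuously to the boundary, with $\nabla w(x)=\nabla\ell_x$.

Finally let $s=|y-\tilde y|$. If $s<t/4$, then $|\nabla w(y)-\nabla w(\tilde y)|\le C\Theta(t)(s/t)^\beta\le C\Theta(s)$. Otherwise both points are within $Cs$ of $\partial D$, and the bound $C\Theta(s)$ follows by passing through their nearest boundary points and using \eqref{e:ll}.
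\end{proof}

\begin{proof}[Proof of Theorems \ref{t:taylor} and \ref{t:dini}]
By Lemma~\ref{l:greenD}, $\phi=c(x_0)t_{x_0}^++O(r\Theta(r))$ in $D$. If $x_0\in\omega_j$, apply Proposition~\ref{p:quot} with $v=u_j$. We have $w(x_0)>0$ by Step~1 of Section~\ref{s:clean}, and this gives case 1). Case 3) follows from Theorem~\ref{t:order} and the first paragraph of Section~\ref{s:prelim}.

Let $x_0\in\RD$. By Theorem~\ref{t:C1}, Proposition~\ref{p:quot} applies with $v=u_j-u_k$. We have $w(x_0)=0$, since otherwise $v$ would have a sign near $x_0$. We claim that $\nabla w(x_0)\ne0$.

Consider the functions $\ell_m$ constructed at $x=x_0$ in Proposition~\ref{p:clean}. By \eqref{e:Em} and Lemma~\ref{l:greenD}, $\sum_m\cE_m<\infty$. By \eqref{e:lin}, $\|\ell_m\|_{s_m}\le2s_m|\nabla\ell_m|$ for large $m$. So Lemma~\ref{l:decay} gives
\[
|\nabla\ell_{m+1}|\ge(1-C\cE_m)|\nabla\ell_m| ,
\]
and $|\nabla\ell_m|$ stays away from zero. Hence $M(x_0,s_m)\ge s_m^2/C$, which proves the claim.

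Case 2) of Theorem~\ref{t:taylor} now follows from $v=\phi w$. Near $x_0$ we have $\overline\F=\{w=0\}\cap\overline D$, and $\nabla w$ is nonzero and tangent to $\partial D$. Extend $w$ to a $C^1$ function across $\partial D$ and apply the implicit function theorem. This proves Theorem~\ref{t:dini}, with unit normal $\nabla w/|\nabla w|$.
\end{proof}

\section{Structure of the free boundary in dimension two}\label{s:2D}

\begin{proof}[Proof of Theorem \ref{t:2D}]
\emph{Step 1: there are finitely many interior vertices.} Each $\Omega_i$ is connected. Otherwise, restricting $u_i$ to one component would give a minimizer whose zero set has interior points.

Call a point of $\F$ a vertex if at least three arcs leave it. The sectors at a vertex cannot alternate between only two sets $\Omega_j$ and $\Omega_k$. Indeed, a Jordan curve through the vertex and two sectors of $\Omega_j$, lying otherwise in $\Omega_j$, would disconnect $\Omega_k$. So every vertex is adjacent to three different sets. Three given sets share at most two vertices, because the graph $K_{3,3}$ is not planar. Hence there are finitely many vertices.

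\emph{Step 2: reduction to a scalar equation.} Let $x_0\in\partial D$. Choose a $C^1$ Jordan domain $D'\subset D$ that coincides with $D$ near $x_0$ and contains no vertex. Near each point of $D'$ at most two components are nonzero. By \eqref{e:scalar}, there are locally exactly two $C^1$ functions $\pm v$ with $|v|=|u|$. As $D'$ is simply connected, $v$ can be chosen globally, and $|\Delta v|\le\Lambda|v|$.

Let $\Phi$ map the upper half-plane conformally onto $D'$, with $\Phi(0)=x_0$. By Lindel\"of's theorem \cite[Theorem 3.2]{Pom}, $\arg\Phi'$ is continuous up to the boundary near $0$. It follows that $|\Phi'(\xi)|\le C_\eps(\im\xi)^{-\eps}$ near $0$, for every $\eps>0$. The odd reflection $\tilde v$ of $v\circ\Phi$ therefore solves $-\Delta\tilde v=q\tilde v$ near $0$, with $q\in L^p$ for all $p<\infty$.

\emph{Step 3: the nodal set.} In a small disc this equation has a positive solution $\psi\in W^{2,4}$. The quotient $w=\tilde v/\psi$ satisfies $|\Delta w|\le C|\nabla w|$. It is not constant, since $w(0)=0$ and its zero set has empty interior. By the similarity principle \cite{Vek}, $\partial_\xi w$ is the product of a holomorphic function and a continuous nonvanishing function. Hence, for some $A\ne0$ and some integer $m\ge1$,
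\[
\nabla w=\nabla\re(A\xi^m)+o(|\xi|^{m-1}).
\]
By the implicit function theorem in polar coordinates, the zero set of $w$ near $0$ consists of $2m$ arcs of class $C^1$ at equal angles. Two of them lie on the real axis. The $m-1$ arcs in the upper half-plane are mapped by $\Phi$ to arcs of finite length. Since $\arg\Phi'$ is continuous, the images are $C^1$ up to $x_0$ and the angles are preserved. The theorem follows from the compactness of $\overline\F$ and Theorem~\ref{t:int}.
\end{proof}

\section{Sharpness of the Dini condition}\label{s:sharp}

Here $N=2$, and $\sigma$ is a modulus that is not Dini.

\subsection{A domain with a known minimizer}

\begin{lemma}\label{l:dumb}
Let $D_0$ be a smooth bounded domain, symmetric in a hyperplane. Let $\mu_1<\mu_2<\mu_3$ be its first Dirichlet eigenvalues, with normalized eigenfunctions $\psi_1>0$ and $\psi_2$. Suppose that $\psi_2$ is odd and that $\mu_2-\mu_1\le(\mu_3-\mu_2)/100$. Then every normalized minimizer satisfies $u_1-u_2=\pm\sqrt2\,\psi_2$.
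\end{lemma}

\begin{proof}
Let $v=u_1-u_2$ and $\Psi(f)=\int f|f|$. Then $\|v\|_2^2=2$ and $\Psi(v)=0$. Testing with $(\psi_2^+,\psi_2^-)$ gives $\int|\nabla v|^2\le2\mu_2$. Write $v=h+g$, where $h=a_1\psi_1+a_2\psi_2$ and $g\perp\psi_1,\psi_2$. Then $(\mu_3-\mu_2)\|g\|_2^2\le(\mu_2-\mu_1)a_1^2$, so $\|g\|_2\le|a_1|/10$. In particular $\max\{|a_1|,|a_2|\}\ge0.99$, and
\[
|\Psi(h)|=|\Psi(h)-\Psi(v)|\le(\|v\|_2+\|h\|_2)\|g\|_2\le0.3\,|a_1| .
\]
The function $|\psi_2|$ is even and has Rayleigh quotient $\mu_2$. So $\kappa=\int\psi_1|\psi_2|$ satisfies $(1-\kappa^2)(\mu_3-\mu_1)\le\mu_2-\mu_1$, and $\kappa\ge0.99$.

By symmetry, $2\Psi(h)=\Psi(h)-\Psi(a_2\psi_2-a_1\psi_1)$. Using $s|s|-t|t|\ge\frac12(s-t)(|s|+|t|)$ for $s\ge t$, we get
\[
|\Psi(h)|\ge|a_1|\int\psi_1\max\{|a_1|\psi_1,|a_2\psi_2|\}\ge|a_1|\max\{|a_1|,\kappa|a_2|\}\ge0.9\,|a_1| .
\]
Hence $a_1=0$ and $g=0$.
\end{proof}

Take for $D_0$ a smooth symmetric dumbbell: two congruent balls $B$, joined by a neck of small measure, with connected halves. We require that the boundary of the neck is flat near some point of the mirror. As the measure of the neck tends to $0$, we have $\mu_1,\mu_2\to\lambda_1(B)$ and $\mu_3\to\lambda_2(B)$. This is because $H^1$ limits of eigenfunctions vanish almost everywhere outside the balls. The odd extension of the ground state of one half has eigenvalue at most $\lambda_1(B)$, so it is a multiple of $\psi_2$. Thus Lemma~\ref{l:dumb} applies to a fixed thin dumbbell.

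After a similarity we may assume that $D_0\cap B_2=B_2^+$. If $d\ge3$, we arrange that the mirror is $\{y_1+y_2=0\}$. If $d=2$, we place the origin off the mirror. For a suitable choice of sign, reflection across $\{y_d=0\}$ gives
\begin{equation}\label{e:base}
\sqrt2\,\psi_2=y_d\,\ell_0(y')+O(|y|^3),
\end{equation}
with $\ell_0$ affine. If $d=2$, then $\ell_0(0)>0$ by the Hopf lemma. If $d\ge3$, then $\ell_0=b(y_1+y_2)$ with $b>0$. Indeed, the leading Taylor polynomial of $\psi_2$ is harmonic, nonnegative in the wedge $\{y_d>0,\ y_1+y_2>0\}$, and zero on its boundary. It is therefore a positive multiple of $y_d(y_1+y_2)$.

\subsection{The ridge}
We have $\sigma(2^{-j})\to0$ and $\sum_j\sigma(2^{-j})=\infty$. So there are signs $\epsilon_j=\pm1$ for which the sums $S_J=\sum_{j=1}^J\epsilon_j\sigma(2^{-j})$ are bounded and do not converge. Let $\chi$ be a smooth odd function, supported in $\{1<|s|<2\}$, with $\int_1^2\chi(s)\,ds/s=1$. For $\im\xi>0$ define
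\[
k(\xi)=\frac12\int_\R\frac{\chi(s)}{s-\xi}\,ds,\qquad q(\xi)=\sum_{j\ge1}\epsilon_j\sigma(2^{-j})\,k(2^j\xi).
\]
The function $k$ is holomorphic and smooth up to $\R$, where $\im k=\frac\pi2\chi$. Moreover $k=1+O(|\xi|)$ at $0$ and $k=O(1/|\xi|)$ at infinity. Hence, for $2^{-J-1}\le|\xi|\le2^{-J}$,
\[
|q(\xi)-S_J|\le C\sum_j\sigma(2^{-j})2^{-|j-J|}\to0\qquad\text{as }J\to\infty .
\]
In particular $q$ is bounded. On $\R$, the function $\im q$ is a sum of bumps with disjoint supports, of height $O(\sigma(2^{-j}))$ and width $2^{-j}$. By concavity of $\sigma$, it has modulus of continuity $C\sigma$.

For small $\tau>0$ put $F(\xi)=\int_0^\xi e^{\tau q}$. Then $|F'-1|\le C\tau$. So $F$ is a bi-Lipschitz conformal map of the upper half-plane onto the region above the graph of a function $g$. We have $g(0)=0$ and $g'(\re F(s))=\tan(\tau\im q(s))$ for $s\in\R$. Thus $|g'|\le C\tau$, and $g'$ has modulus $C\sigma$. The inverse $f=F^{-1}$ satisfies
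\begin{equation}\label{e:f}
|f(\zeta)-\zeta|\le C\tau|\zeta|,\qquad2^Jf(2^{-J}\zeta)-e^{-\tau S_J}\zeta\to0\quad\text{as }J\to\infty ,
\end{equation}
the latter uniformly for bounded $\zeta$.

Let $D_\tau$ be obtained from $D_0$ by replacing the flat piece of the boundary with the graph $y_d=\eta(y')g(y_1)$. Here $\eta$ is smooth, equals $1$ for $|y'|\le1$, and vanishes for $|y'|\ge3/2$. The domain $D_\tau$ is $C^{1,\sigma}$. It is the image of $D_0$ under a diffeomorphism that tends to the identity in $C^1$ as $\tau\to0$. Therefore minimizers in $D_\tau$ converge in $L^2$, along subsequences, to minimizers in $D_0$, and their eigenvalues stay bounded.

The functions $v=u_1-u_2$ solve \eqref{e:scalar} in uniformly Lipschitz domains, so they are equi-H\"older. By Lemma~\ref{l:dumb}, after relabeling the components,
\begin{equation}\label{e:conv}
\sup|v-\sqrt2\,\psi_2|\to0\qquad\text{as }\tau\to0,
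\end{equation}
uniformly over all minimizers.

\subsection{Proof of Theorem \ref{t:sharp}}
Write $y=(y_1,y'',y_d)$ and $\zeta=y_1+iy_d$. For an affine function $\ell(y_1,y'')$ set
\[
h_\ell(y)=\im f(\zeta)\;\ell(\re f(\zeta),y'').
\]
This is a combination of $\im f$, $\im f^2$, and $\im f$ times linear functions of $y''$. So it is harmonic in $D_\tau\cap B_1$ and vanishes on $\partial D_\tau\cap B_1$.

Let $\rho$ be small, and let $x\in B_\rho$ lie on the ridge $\{y_1=y_d=0\}\subset\partial D_\tau$. By \eqref{e:f}, $|h_\ell-y_d\ell|\le C\tau r\|\ell\|_{x,r}$ in $D_\tau\cap B_r(x)$. Repeat the proof of Lemma~\ref{l:step} with $h_\ell$ in place of $\ell\phi$, so that $Y=0$ and $z=0$. Put $E(r,\ell)=\sup_{D_\tau\cap B_r(x)}|v-h_\ell|$. If $\tau$ is small in terms of $\theta$, we obtain $\ell'$ with
\[
r\|\ell'-\ell\|_{x,r}\le CE(r,\ell),\qquad E(\theta r,\ell')\le C\theta^3E(r,\ell)+Cr^2M(x,r).
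\]
Iterate this at the scales $r_m=\theta^m\rho$, starting from the function $\ell_0$ of \eqref{e:base}. Define $a_m$ and $b_m$ as in Proposition~\ref{p:quot}. Then \eqref{e:ab} holds with $\beta'=3/4$ and with $r_m$ in place of $\sigma_\beta(r_m)$, and the constants are independent of $\rho$ and $\tau$.

By \eqref{e:base} and \eqref{e:conv}, $a_0\le C\rho$ once $\tau$ is small in terms of $\rho$. As before, $b_m\le C$, and hence $a_m\le C\rho\,\theta^{m/2}$. So $\ell_m$ converges to an affine function $\ell_x$, and
\begin{equation}\label{e:ridge}
v=h_{\ell_x}+O(|y-x|^{5/2}),\qquad|\nabla\ell_x-\nabla\ell_0|\le C\rho,\qquad|\ell_x(x)-\ell_0(x)|\le C\rho^2 .
\end{equation}
We now fix $\rho$, and then $\tau$, sufficiently small. Let $\mathcal M$ be the set of limit points of $e^{-\tau S_J}$. It contains at least two elements, all positive.

Suppose that $\ell_x(x)\ne0$. By \eqref{e:f} and \eqref{e:ridge}, for each $\mu\in\mathcal M$ a subsequence of $2^Ju(x+2^{-J}\,\cdot)$ converges to $y_d^+P_{12}(\mu\ell_x(x))$. By Corollary~\ref{c:seq}(b), $x\in\omega_1$ if $\ell_x(x)>0$, and $x\in\omega_2$ if $\ell_x(x)<0$. Since the limit depends on $\mu$, the normal derivative of $u$ does not exist at $x$. By \eqref{e:ridge}, this applies to $x=0$ if $d=2$, and to $x=\pm\frac\rho2\e_2$ if $d\ge3$. This proves (i).

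Let $d\ge3$. The points $\frac\rho2\e_2$ and $-\frac\rho2\e_2$ belong to $\omega_1$ and $\omega_2$ respectively. The segment joining them lies on the ridge, so it contains a point $x_0\in\FD$. By the previous paragraph, $\ell_{x_0}(x_0)=0$. Write $\nabla\ell_{x_0}=(p_1,p'')$. By \eqref{e:ridge}, $p_1\ne0$ and $p''\ne0$. For each $\mu\in\mathcal M$, a subsequence of $4^Ju(x_0+2^{-J}\,\cdot)$ converges to
\[
y_d^+\,P_{12}\big(\mu(\mu p_1y_1+p''\cdot y'')\big).
\]
Thus $x_0\in\RD$, by Theorem~\ref{t:order}. By Corollary~\ref{c:seq}(c), the corresponding rescalings of $\FD$ converge to the plane $\{y_d=0,\ \mu p_1y_1+p''\cdot y''=0\}$. Different values of $\mu$ give different planes, which proves (ii).\qed

\end{document}
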